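\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\APDA}{\mathsf{APDA}}
\newcommand{\IPDA}{\mathsf{IPDA}}
\newcommand{\TTC}{\mathsf{TTC}}
\newcommand{\SD}{\mathsf{SD}}

\title{Short Proofs for the Structural Complexities\\ of Matching Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonczarowski and Thomas showed that Top Trading Cycles ($\TTC$) is structurally more complex than Deferred Acceptance ($\DA$). In a market of size $n$, describing how one applicant's report determines another's menu takes $\Omega(n^2)$ bits under $\TTC$, but only $\widetilde O(n)$ bits under $\DA$. We give a simpler proof of this separation. For $\DA$, we add up to three applicants with one-item lists to the market and count how many of them are matched. The argument covers every stable mechanism, with any capacities, and gives the exact order $\Theta(n\log n)$. For $\TTC$, a set of disjoint swaps suffices.

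We also prove their three other headline theorems, on outcome-effect, representation, and verification complexity. In particular, one small construction gives the outcome-effect lower bound for both variants of $\DA$, which previously needed unrelated proofs.
\end{abstract}

\section{Introduction}

A city that assigns children to schools by algorithm must explain the algorithm to parents. The two standard candidates are Deferred Acceptance \cite{GS62} and Top Trading Cycles \cite{SS74,AS03}, and practitioners have often found the second harder to explain. Gonczarowski and Thomas \cite{GT24} made this comparison quantitative. For mechanisms matching a set $\A$ of applicants to a set $\I$ of institutions, they counted the bits needed for four tasks:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item \emph{Outcome-effect:} describe the matching as a function of one applicant's report.
\item \emph{Options-effect:} describe one applicant's menu as a function of another's report.
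\item \emph{Representation:} post one message from which everybody can read off her own match.
\item \emph{Verification:} post such a message so that the applicants can also jointly check it.
\end{enumerate}
Their answers \cite[Theorems 1.1--1.4]{GT24} appear in Table~\ref{tab:results}. Our main goal is a simple proof of the second answer, which separates the two mechanisms even in one-to-one markets. We prove the other three as well, so that the whole table follows from textbook facts. Below, $n$ refers to one-to-one markets with $|\A|=|\I|=n$.

\paragraph{Outcome-Effect (Section~\ref{sec:outcome}).}
There are three mechanisms to treat: $\TTC$, applicant-proposing $\DA$ ($\APDA$), and institution-proposing $\DA$ ($\IPDA$).

\begin{theorem}[Theorems~\ref{thm:out-ttc} and~\ref{thm:out-da}]
The outcome-effect complexity of each of $\TTC$, $\APDA$, and $\IPDA$ is $\Omega(n^2)$.
\end{theorem}

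In \cite{GT24}, the bound for $\TTC$ simulates a serial dictatorship with a variable starting point. The bound for $\APDA$ is imported from \cite{GHT22}, and the bound for $\IPDA$ tracks long cyclic chains of rejections in a third market. We show that all three mechanisms can simulate the same serial dictatorship. For $\DA$, we identify the outcome by counting seats and never follow a rejection chain.

\paragraph{Options-Effect (Section~\ref{sec:options}).}
An applicant's \emph{menu} consists of the institutions she can obtain, given the others' reports. We want the menu of an applicant $d_\dagger$ as a function of the report of another applicant $d_*$.

\begin{theorem}[Main theorem; Theorems~\ref{thm:opt-ttc} and~\ref{thm:opt-da}]
The options-effect complexity of $\TTC$ is $\Omega(n^2)$. That of $\DA$, and of every stable mechanism, is $\Theta(n\log n)$.
\end{theorem}

The proof for $\DA$ in \cite{GT24} starts from a theorem of \cite{GHT22} that expresses menus through $\IPDA$. It interrupts and resumes many runs of $\IPDA$, shows that the resulting chains of proposals fit together into a forest, and then locates the outcome of an arbitrary report within that forest.

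We reach a forest by counting. A \emph{probe} is a copy of $d_*$ or $d_\dagger$ who lists a single institution. One probe \emph{beats} another if its arrival causes the other to go unmatched. Suppose $x$ beats both $y$ and $z$. When all three are present, only $x$ is matched. Removing a probe never increases the number of matched probes, so $y$ and $z$ cannot both be matched even without $x$. Thus one of them beats the other. The same triple gives transitivity, so the entire relation can be stored with one pointer per probe. This relation determines the menu.

For $\TTC$, the task is to let $d_*$ leave exactly one of $k$ designated applicants in the market. The gadget of \cite{GT24} does this with interlocking long cycles. We use $k$ disjoint pairs who intend to swap, and let $d_*$ break up one pair.

\paragraph{Representation (Section~\ref{sec:rep}).}
Here institutions have many seats, and priorities are public.

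\begin{theorem}[Observation~\ref{obs:rep-da} and Theorem~\ref{thm:rep-ttc}]
The representation complexity is $\widetilde\Theta(|\I|)$ for $\DA$ and $\widetilde\Theta(\min\{|\A|,|\I|^2\})$ for $\TTC$.
\end{theorem}

The upper bounds are the known cutoff representations \cite{AL16,LL21}. Our lower bound for $\TTC$ is the grid construction of \cite{GT24} with one of its three families of participants removed.

\paragraph{Verification (Section~\ref{sec:ver}).}
For the last task the two mechanisms tie.

\begin{theorem}[Proposition~\ref{prop:ver-lb}, Observation~\ref{obs:ver-ttc}, and Theorem~\ref{thm:ver-da}]
The verification complexity of each of $\TTC$, $\APDA$, and $\IPDA$ is $\widetilde\Theta(|\A|)$.
\end{theorem}

Here we only streamline the arguments of \cite{GT24}. The lower bound uses one institution, and a single argument handles both variants of $\DA$.

\begin{table}[ht]
\centering
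\caption{The bounds of \cite{GT24} that are proved here.}\label{tab:results}
\smallskip
\begin{tabular}{lcc}
\toprule
 & $\TTC$ & $\DA$\\
\midrule
Outcome-effect & $\widetilde\Theta(n^2)$ & $\widetilde\Theta(n^2)$\\
Options-effect & $\widetilde\Theta(n^2)$ & $\Theta(n\log n)$\\
Representation & $\widetilde\Theta(\min\{|\A|,|\I|^2\})$ & $\widetilde\Theta(|\I|)$\\
Verification & $\widetilde\Theta(|\A|)$ & $\widetilde\Theta(|\A|)$\\
\bottomrule
\end{tabular}

\smallskip
\parbox{0.85\textwidth}{\footnotesize\textbf{Notes:} Tildes hide logarithmic factors in the size of the market. The $\widetilde O(n^2)$ upper bounds come from storing all the lists. The entry $\Theta(n\log n)$ is stated as $\widetilde\Theta(n)$ in \cite{GT24}.}
\end{table}

\paragraph{Paper Organization.}
The main theorem needs only Sections~\ref{sec:prelim} and~\ref{sec:options}. Sections~\ref{sec:outcome}, \ref{sec:rep}, and~\ref{sec:ver} treat the other rows of the table. We do not revisit the supplementary results of \cite{GT24}.

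\subsection{Related work}

The four measures and the four theorems are due to \cite{GT24}, whose proofs are the simplest earlier ones we know of. We keep several of their ideas: a forest on $\{d_*,d_\dagger\}\times\I$ as the data structure for menus, the reduction of the options-effect bound for $\TTC$ to a selection gadget, and the serial dictatorship behind Lemma~\ref{lem:suffix}. Our contributions are the derivation of the forest from triples of probes, the rule for reading menus from it, the swap gadget, and the simulations in Section~\ref{sec:outcome}.

The effect of a new arrival on a stable matching market is classical \cite{GS85,Cra91}. So is testing a menu with one-item lists; see \cite{Ham79,GHT22}, and \cite{Pap26} for a systematic study. Holding back one proposer until the others are done goes back to \cite{MW71}. In the language of \cite{HM05}, our Lemma~\ref{lem:choice} says that the market chooses among probes in a way that satisfies substitutability and the law of aggregate demand. This view of a market as a single agent is close to the networks of \cite{Sub94}, and we claim no novelty for that lemma. Finally, the certificate for $\DA$ in Section~\ref{sec:ver} is that of \cite{GT24}, which rests on the theory of rotations \cite{GI89}.

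\section{Preliminaries}\label{sec:prelim}

Each applicant $d$ reports a strictly ordered list $P_d$ of the institutions she finds acceptable. Each institution $h$ has a capacity $q_h\le|\A|$ and a strict priority list of applicants. Priority lists are complete for $\TTC$ and may be partial otherwise. Capacities and priorities are public and are part of the mechanism. An upper bound must hold for all choices of them, and a lower bound exhibits one fixed choice.

In our constructions, capacities are $1$ unless stated otherwise. Displayed priority lists are completed arbitrarily, and a set inside a list stands for its elements in any fixed order. A market can be padded to a larger size with applicants who list nothing and institutions that nobody lists.

\paragraph{$\TTC$.}
Every remaining applicant points to her favorite institution with a free seat, and departs unmatched if she lists none. Every institution with a free seat points to its top remaining applicant. A cycle is \emph{cleared} by giving each of its applicants a seat where she points, and this is repeated. The outcome does not depend on the order of these steps (see \cite{Car14}). In a \emph{housing market}, the institutions have distinct top-priority applicants, called their \emph{owners}.

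\paragraph{$\DA$.}
A pair $(d,h)$ \emph{blocks} a matching if $d$ prefers $h$ to her match, $h$ lists $d$, and $h$ has a free seat or holds someone of lower priority than $d$. A matching is \emph{stable} if matched pairs list each other and no pair blocks it. A mechanism is stable if all its outcomes are.

In $\APDA$, unmatched applicants propose down their lists. Each institution $h$ holds the best $q_h$ proposers that it lists and rejects the others. For every order of proposals, the result is the stable matching that all applicants like best \cite{GS62}. In $\IPDA$ the two sides exchange roles, and the result is the stable matching that all institutions like best. For this purpose, institutions are first split into single seats, which applicants rank consecutively in a fixed order.

If all institutions share one complete priority list, stability forces \emph{serial dictatorship} ($\SD$): the applicants choose one at a time, in priority order.

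\paragraph{Adding applicants.}
We need one classical lemma \cite{GS85,Cra91}. Its proof is the optimality argument of Gale and Shapley.

\begin{lemma}\label{lem:entry}
Let $\nu$ be the outcome of $\APDA$ in some market. Add zero or more applicants, keeping the priorities among the old ones, and let $\mu$ be stable in the new market. Then
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item every old applicant weakly prefers $\nu$ to $\mu$, and
\item $\mu$ fills at least as many seats as $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, consider the first time in the run producing $\nu$ that some $d$ is rejected by $h=\mu(d)$. Then $h$ holds $q_h$ applicants ranked above $d$, and one of them, $d'$, is not matched to $h$ in $\mu$. She has not been rejected by $\mu(d')$, so she prefers $h$ to $\mu(d')$, and $(d',h)$ blocks $\mu$.

If (b) fails, some $h$ has a free seat in $\mu$ and an applicant $d$ with $\nu(d)=h\ne\mu(d)$. By (a), the pair $(d,h)$ blocks $\mu$.
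\end{proof}

When nobody is added, (a) and (b) together give the familiar Lone Wolf Theorem.

\begin{corollary}\label{cor:wolf}
All stable matchings of a market match the same set of applicants. In a one-to-one market, by symmetry, they also match the same set of institutions.
\end{corollary}

\section{Outcome-Effect Complexity}\label{sec:outcome}

\begin{definition}[\cite{GT24}]
Fix an applicant $d_*$. Each profile of the others' reports defines a function from her report to the outcome matching. The \emph{outcome-effect complexity} is $\log_2$ of the number of such functions, maximized over $d_*$.
\end{definition}

\subsection{Warmup: \texorpdfstring{$\SD$}{SD} with a variable start}

Let $m=2k$. Take \emph{pickers} $p_1,\dots,p_m$ and a \emph{pool} $W$ of $m$ institutions, and give each $p_i$ a complete ranking $L_i$ of the pool. Let $\sigma_j$ be the assignment obtained when only $p_j,\dots,p_m$ choose from the pool, in that order.

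\begin{lemma}\label{lem:suffix}
As the rankings vary, $(\sigma_1,\dots,\sigma_m)$ takes at least $2^{k(k+1)}$ values.
\end{lemma}
\begin{proof}
Split $W$ into pairs, and use only rankings of the form $W_1\succ\dots\succ W_k$, with a free choice of order inside each pair. In every $\sigma_j$, the first two choosers exhaust $W_1$, the next two exhaust $W_2$, and so on. For $i\ge 2t-1$, picker $p_i$ is chooser number $2t-1$ in $\sigma_{i-2t+2}$, so her match there reveals how she orders $W_t$. There are $k(k+1)$ such pairs $(i,t)$.
\end{proof}

It therefore suffices to build a market of size $O(m)$, with priorities independent of the $L_i$, in which $d_*$ has for each $j$ a fixed report that makes the outcome contain $\sigma_j$.

\subsection{\texorpdfstring{$\TTC$}{TTC}}

\begin{theorem}\label{thm:out-ttc}
$\TTC$ has outcome-effect complexity $\Omega(n^2)$, even in housing markets.
\end{theorem}
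\begin{proof}
Write $p_0=d_*$. Let each $p_i$ own a new institution $o_i$, and let each pool institution be owned by a new applicant, called a \emph{filler}. The lists are
\[
p_i:\ o_{i-1}\succ L_i\quad(1\le i\le m),\qquad\qquad \text{every filler}:\ o_1\succ\dots\succ o_m.
\]
Let $d_*$ list only $o_{j-1}$. Then $p_0,\dots,p_{j-1}$ form a cycle, which removes $o_0,\dots,o_{j-1}$. Now $p_j$ points to her favorite pool institution, whose owner points to $o_j$, so these two applicants swap. With $o_j$ gone, $p_{j+1}$ obtains her favorite remaining pool institution in the same way, and so on. The outcome contains $\sigma_j$.
\end{proof}

\subsection{\texorpdfstring{$\APDA$ and $\IPDA$}{APDA and IPDA}}

\paragraph{Idea of the construction.}
Each picker has a first choice outside the pool, and fillers occupy the pool. A picker who enters the pool pushes out the last filler, who in turn evicts her own picker. This ties the number of pickers in the pool to their identities.

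\begin{theorem}\label{thm:out-da}
$\APDA$ and $\IPDA$ both have outcome-effect complexity $\Omega(n^2)$.
\end{theorem}
\begin{proof}
Add institutions $o_1,\dots,o_m$ and fillers $f_1,\dots,f_m$, with
\begin{align*}
p_i&:\ o_i\succ L_i, & o_i&:\ f_i\succ d_*\succ p_i,\\
f_i&:\ W\succ o_i, & w\in W&:\ p_1\succ\dots\succ p_m\succ f_1\succ\dots\succ f_m.
\end{align*}
For $\IPDA$, make one change: $f_1$ lists nothing. Call the fillers with nonempty lists \emph{active}. Let $d_*$ list only $o_j$. Given a stable matching, put
\[
B=\{i: p_i\text{ does not get }o_i\},\qquad F=\{i: f_i\text{ gets }o_i\}.
\]
We show that the outcome has $B=\{j,\dots,m\}$. Since the pool has a common priority list headed by the pickers, stability then forces the outcome to contain $\sigma_j$.

\emph{One inclusion holds in every stable matching.} Picker $p_i$ can lose $o_i$ only to $f_i$ or $d_*$, and $p_j$ cannot hold $o_j$ because $d_*$ would block. Hence $B=F\cup\{j\}$. The applicants competing for the pool are the pickers indexed by $B$ and the active fillers. There are at least $m$ of them, and the pool goes to the $m$ with highest priority. Those left out are fillers, and each gets her $o_i$, where she has top priority. So $F$ consists of the last $|B|$ indices in the market for $\APDA$, and of the last $|B|-1$ indices in the market for $\IPDA$. In the first case $j\in F$, so $B\supseteq\{j,\dots,m\}$. In the second case $j\notin F$, so $B\subseteq\{j,\dots,m\}$.

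\emph{The other inclusion follows from optimality.} Give $o_i$ to $p_i$ for $i<j$ and to $f_i$ for $i>j$. Give $o_j$ to $f_j$ in the first market and to $d_*$ in the second. Exactly $m$ pickers and active fillers remain; let them choose from the pool in priority order. This matching is stable, because any institution that an applicant prefers to her match is held by someone of higher priority. It gives $p_1,\dots,p_{j-1}$ their first choices, so $\APDA$ does too, and its outcome has $B\subseteq\{j,\dots,m\}$. It gives $o_{j+1},\dots,o_m$ their first choices, so $\IPDA$ does too, and its outcome has $B\supseteq\{j,\dots,m\}$.
\end{proof}

\section{Options-Effect Complexity}\label{sec:options}

We now prove the main theorem.

\begin{definition}[\cite{GT24}]
Given the others' reports, the \emph{menu} of an applicant is the set of institutions that she receives under at least one report of her own. Fix two applicants $d_*$ and $d_\dagger$. Each profile of the remaining reports defines a function from the report of $d_*$ to the menu of $d_\dagger$. The \emph{options-effect complexity} is $\log_2$ of the number of such functions, maximized over $d_*$ and $d_\dagger$.
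\end{definition}

\subsection{\texorpdfstring{$\TTC$}{TTC}}

\begin{theorem}\label{thm:opt-ttc}
$\TTC$ has options-effect complexity $\Omega(n^2)$, even in housing markets.
\end{theorem}
\begin{proof}
Name each institution after its owner. Besides $d_*$ and $d_\dagger$, take applicants $a_i,b_i,t_i$ for $1\le i\le k$. For arbitrary sets $T_i\subseteq\{a_1,\dots,a_k\}$, their lists are
\[
a_i:\ b_i\succ d_\dagger,\qquad b_i:\ d_*\succ a_i,\qquad t_i:\ T_i\succ t_i.
\]
Let $d_*$ list only $b_j$. Whatever $d_\dagger$ reports, $d_*$ swaps with $b_j$, and then $a_i$ swaps with $b_i$ for each $i\ne j$. Of $a_1,\dots,a_k$, only $a_j$ remains, and she points to $d_\dagger$. If $a_j\notin T_i$, then $t_i$ keeps her own institution. If $a_j\in T_i$, then $d_\dagger$ obtains it by listing it first, through the cycle $d_\dagger\to t_i\to a_j\to d_\dagger$. Thus $t_i$ is on the menu exactly when $a_j\in T_i$. The $2^{k^2}$ choices of $(T_1,\dots,T_k)$ therefore give distinct functions, with $n=3k+2$.
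\end{proof}

\subsection{\texorpdfstring{$\DA$}{DA}}

\begin{theorem}\label{thm:opt-da}
Every stable mechanism has options-effect complexity at most $2|\I|\log_2(2|\I|+1)$, for any capacities and any number of applicants. In one-to-one markets of size $n$, its options-effect complexity is $\Theta(n\log n)$.
\end{theorem}

Fix the reports of everyone except $d_*$ and $d_\dagger$.

\begin{definition}
For $d\in\{d_*,d_\dagger\}$ and $h\in\I$, the \emph{probe} $(d,h)$ is a new applicant who lists only $h$ and has the priority of $d$ at $h$. For a set $X$ of probes, let $M(X)$ be the market with $d_*$ and $d_\dagger$ removed and the probes in $X$ added. Let $C(X)\subseteq X$ be the set of probes matched in a stable matching of $M(X)$.
\end{definition}

By Corollary~\ref{cor:wolf}, $C(X)$ is well defined. Note that $X$ may contain several probes of the same applicant. No pair of reports produces such a market, but allowing it is what lets us compare three probes at once.

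\begin{lemma}\label{lem:choice}
If $X\subseteq Y$, then \textup{(i)} $C(Y)\cap X\subseteq C(X)$, and \textup{(ii)} $|C(X)|\le|C(Y)|$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:entry} to $M(X)$ and $M(Y)$. Whoever is unmatched in $M(X)$ is unmatched in $M(Y)$. This gives (i), and shows that non-probes fill no more seats in $M(Y)$ than in $M(X)$. The total number of filled seats does not drop, so (ii) follows.
\end{proof}

Call a probe $x$ \emph{viable} if $C(\{x\})=\{x\}$. By (i), only viable probes are ever matched. For distinct viable probes, say that $x$ \emph{beats} $y$ if $y\notin C(\{x,y\})$. In that case $C(\{x,y\})=\{x\}$ by (ii), so $y$ does not beat $x$.

\begin{lemma}\label{lem:forest}
Beating is a strict partial order, and the probes beaten by any given probe form a chain.
\end{lemma}
\begin{proof}
Let $x,y,z$ be distinct. Suppose that $x$ beats $y$, and that $x$ or $y$ beats $z$. By (i), neither $y$ nor $z$ is in $C(\{x,y,z\})$, so by (ii) this set is $\{x\}$. By (ii) again, at most one probe is matched from any pair within the triple. For the pair $\{x,z\}$, that probe is $x$, by (i). So $x$ beats $z$, which proves transitivity. For the pair $\{y,z\}$, we find that one beats the other, which proves the chain property.
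\end{proof}

These pairwise contests also settle what happens when $d_*$ submits a long list.

\begin{lemma}\label{lem:decode}
Fix a report of $d_*$ and an institution $h$, and put $y=(d_\dagger,h)$. As $g$ runs down the list of $d_*$, let $x$ be the first probe $(d_*,g)$ that is viable and not beaten by $y$, if there is one. Then $h$ is on the menu of $d_\dagger$ if and only if $y$ is viable and $x$ (if it exists) does not beat $y$.
\end{lemma}
\begin{proof}
A stable matching that gives $h$ to $d_\dagger$ stays stable if she shortens her list to $h$ alone. So, by Corollary~\ref{cor:wolf}, $h$ is on her menu exactly when $\APDA$ matches her on this one-item report. Run $\APDA$, letting $d_*$ propose only when nobody else can.

After $d_*$ proposes to $g$, wait until no other applicant can propose. Read $d_*$ as $x_g=(d_*,g)$, and $d_\dagger$ as $y$. The tentative matching is then stable in $M(\{x_g,y\})$. Indeed, each applicant of that market has been rejected by every institution she prefers to her match, and an institution that rejects someone it lists stays full of better applicants.

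Hence the run ends at the first $g$ with $x_g\in C(\{x_g,y\})$, and $d_\dagger$ is then matched exactly when $y\in C(\{x_g,y\})$. If there is no such $g$, then $d_*$ ends unmatched, the final matching is stable in $M(\{y\})$, and $d_\dagger$ is matched exactly when $y$ is viable. If $y$ is not viable, she is unmatched in both cases. If $y$ is viable, these are the stated conditions, by the definition of beating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt-da}]
For each of the $2|\I|$ probes $x$, record that $x$ is not viable, or that it is viable and beats nobody, or else record the top element of the chain that it beats. There are $2|\I|+1$ possibilities per probe. By Lemma~\ref{lem:forest}, following these pointers from $x$ visits exactly the probes that $x$ beats. By Lemma~\ref{lem:decode}, the record therefore determines the menu of $d_\dagger$ for every report of $d_*$. This proves the upper bound.

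For the lower bound, take institutions $g_1,\dots,g_k,h_1,\dots,h_k$, all with priorities $d_*\succ d_1\succ\dots\succ d_k\succ d_\dagger$. Given any map $\varphi$ from $\{1,\dots,k\}$ to itself, let $d_i$ report $g_i\succ h_{\varphi(i)}$. When $d_*$ lists only $g_i$, the menu of $d_\dagger$ contains all of $h_1,\dots,h_k$ except $h_{\varphi(i)}$. This gives $k^k$ distinct functions, with $k=\lfloor n/2\rfloor$.
\end{proof}

\subsection{Application: pairwise menus}

The pointers above form a forest, which plays the role of the un-rejection graph of \cite{GT24}. Their Section~4.3 uses that graph and a case analysis to find the pairs of institutions that two applicants can obtain together. With probes, the corresponding statement is immediate.

\begin{corollary}
In a stable mechanism, some pair of reports gives $g$ to $d_*$ and $h$ to $d_\dagger$ if and only if the probes $x=(d_*,g)$ and $y=(d_\dagger,h)$ are viable and neither beats the other.
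\end{corollary}
\begin{proof}
Such an outcome stays stable when both lists are shortened to one item. So it is attainable exactly when $C(\{x,y\})=\{x,y\}$, which is the stated condition.
\end{proof}

\section{Concurrent Representation Complexity}\label{sec:rep}

In this section and the next, capacities are arbitrary and $|\A|\ge|\I|$.

\begin{definition}[\cite{GT24}]
A \emph{representation protocol} has a set of certificates and, for each applicant, a rule that decodes a match from her list and a certificate. For every profile, some certificate must make all applicants decode their true matches. The \emph{representation complexity} is the least possible value of $\log_2$ of the number of certificates.
\end{definition}

Both lower bounds below use applicants whose lists stay fixed while their matches vary. Two profiles that give such an applicant different matches need different certificates.

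\begin{observation}\label{obs:rep-da}
Every stable mechanism has representation complexity $\widetilde\Theta(|\I|)$.
\end{observation}
\begin{proof}
As in \cite{AL16}, post the lowest-priority applicant admitted to each full institution. Each applicant considers the institutions that list her and either are not full or rank her at least as high as the posted applicant. By stability, her match is her favorite acceptable one of these, and she is unmatched if there is none.

For the lower bound, give each of $\lfloor|\I|/2\rfloor$ institutions two applicants of its own. The one with lower priority always lists just that institution, and the other lists either it or nothing. The match of the first reveals the choice of the second.
\end{proof}

\begin{theorem}\label{thm:rep-ttc}
$\TTC$ has representation complexity $\widetilde\Theta(\min\{|\A|,|\I|^2\})$.
\end{theorem}
\begin{proof}
Posting the matching costs $\widetilde O(|\A|)$ bits. The cutoffs of \cite{LL21} cost $\widetilde O(|\I|^2)$ bits and can be derived as follows. Clear cycles one at a time. For each pair of institutions $(g,h)$, consider the last cycle through $g$ that was chosen while $h$ still had a free seat, if any, and post the applicant to whom $g$ pointed in it. Say that $d$ \emph{qualifies} for $h$ if some $g$ ranks her at least as high as the applicant posted for $(g,h)$. Since institutions point down their lists, a matched applicant qualifies for her own match, through the institution that pointed to her. Conversely, if $d$ qualifies for $h$, then $h$ was still available when she left the market, so she does not prefer $h$ to her outcome. Thus she decodes her favorite listed institution for which she qualifies, if there is one.

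For the lower bound, let $k=\lfloor\min\{|\I|/2,\sqrt{|\A|/2}\}\rfloor$. Take \emph{rows} $r_1,\dots,r_k$ and \emph{columns} $c_1,\dots,c_k$, all institutions of capacity $k$, and two applicants $a_{ij},b_{ij}$ for each cell:
\begin{align*}
r_i&:\ a_{i1}\succ\dots\succ a_{ik}, & a_{ij}&:\ \text{either $r_i$ alone or $c_j$ alone},\\
c_j&:\ b_{1j}\succ\dots\succ b_{kj}, & b_{ij}&:\ r_i\succ c_j.
\end{align*}
We clear one row at a time. Suppose the applicants of the first $i-1$ rows have left, filling those rows and $i-1$ seats of each column. Each $c_j$ now points to $b_{ij}$, who points to $r_i$. Row $r_i$ points to $a_{i1},\dots,a_{ik}$ in turn, and each $a_{ij}$ either takes a seat at $r_i$ herself or trades it to $b_{ij}$ for a seat at $c_j$. After these $k$ cycles $r_i$ is full, and each remaining $b_{ij}$ takes a seat at $c_j$. This restores the hypothesis for the next row. So $b_{ij}$, whose list is fixed, gets $r_i$ exactly when $a_{ij}$ lists $c_j$, and $2^{k^2}$ certificates are needed.
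\end{proof}

\section{Joint Verification Complexity}\label{sec:ver}

\begin{definition}[\cite{GT24}]
A \emph{verification protocol} is a representation protocol in which each applicant also accepts or rejects the certificate, based on her own list. For every profile, some certificate must be accepted by all and decode to the true outcome, and no certificate accepted by all may decode to a different matching. The \emph{verification complexity} is the least possible value of $\log_2$ of the number of certificates.
\end{definition}

\begin{proposition}\label{prop:ver-lb}
$\TTC$ and all stable mechanisms have verification complexity $\Omega(|\A|)$, even with one institution.
\end{proposition}
\begin{proof}
The institution $h$ has $k$ seats. There are $2k$ applicants who list $h$ or nothing, and one more, $v$, who always lists $h$ and has the lowest priority. For each set $S$ of $k$ of the first $2k$ applicants, choose a correct, accepted certificate for the profile in which exactly $S\cup\{v\}$ list $h$. From it, $v$ decodes that she is unmatched.

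Suppose $S\ne T$ share a certificate, and let exactly $(S\cap T)\cup\{v\}$ list $h$. Each applicant has the list she had in one of the two earlier profiles. So all accept, and the decoded matching admits exactly $S\cap T$. This is wrong, since $v$ should get a free seat. Hence there are at least $\binom{2k}{k}\ge2^k$ certificates.
\end{proof}

\subsection{\texorpdfstring{$\TTC$}{TTC}}

\begin{observation}\label{obs:ver-ttc}
$\TTC$ has verification complexity $\widetilde O(|\A|)$.
\end{observation}
\begin{proof}
Post the cleared cycles and the unmatched departures in order. Everyone checks that each applicant occurs exactly once, and that each institution in a cycle has a free seat and points correctly. Each applicant checks her own pointer, or her departure, at the step in which she occurs. If all accept, the certificate is a valid run.
\end{proof}

\subsection{\texorpdfstring{$\DA$}{DA}}

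Split the institutions into seats, so that the market is one-to-one. To treat both variants together, call the two sides \emph{proposers} and \emph{receivers}. Let $\mu$ be stable. A \emph{suitor} of a matched receiver $r$ is a proposer whom $r$ lists and who prefers $r$ to his match. Let $s(r)$ be her favorite suitor, if she has any. Draw an arc $r\to\mu(s(r))$ whenever $s(r)$ exists and is matched. Cycles of this graph are the rotations of \cite[Section 2.5]{GI89}, and we include a proof of the standard criterion.

\begin{lemma}\label{lem:rotation}
A stable matching $\mu$ is proposer-optimal if and only if its graph is acyclic.
\end{lemma}
\begin{proof}
Given a cycle, rematch every $r$ on it to $s(r)$. This permutes the partners of those receivers; some proposers gain and none loses. Consider a proposer who prefers $r$ to his new match and is listed by $r$. He also preferred $r$ to his old match. If $r$ is off the cycle, the pair does not block, because it did not block $\mu$. If $r$ is on the cycle, he was a suitor and ranks below $s(r)$. So the new matching is stable, and $\mu$ is not optimal.

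Conversely, suppose the optimal matching $\nu$ differs from $\mu$, and let $R\neq\emptyset$ be the set of receivers whose matches differ. By Corollary~\ref{cor:wolf}, anyone whose matches differ is matched in both. For $r\in R$, the proposer $\nu(r)$ is a suitor, so $s(r)$ exists and $r$ ranks him at least as high as $\nu(r)$. As $\nu$ is stable, it gives $s(r)$ either $r$ or someone he likes better. His matches thus differ, so $\mu(s(r))\in R$. Every vertex of $R$ has an arc into $R$, and there is a cycle.
\end{proof}

\begin{theorem}\label{thm:ver-da}
$\APDA$ and $\IPDA$ both have verification complexity $\widetilde O(|\A|)$.
\end{theorem}
\begin{proof}
Post $\mu$ and, for each of the at most $|\A|$ matched receivers $r$, either $s(r)$ or ``none.'' Everyone checks that $\mu$ is a matching and that the posted graph is acyclic. By Lemma~\ref{lem:rotation}, it remains to check that $\mu$ is stable and $s$ is correct. This means that matched pairs list each other, no pair blocks, each $s(r)$ is a suitor of $r$, and no proposer whom $r$ ranks above $s(r)$ is a suitor of $r$ (no proposer at all, if ``none'' was posted). Each instance of these conditions concerns one applicant and one seat. That applicant can test it using her own list, the public priorities, and the certificate.
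\end{proof}

\end{document}
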